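\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Prim}{\mathcal{P}_{0}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Asymptotic Independence via Gauss--Bonnet]{A Short Proof of Asymptotic Independence for Random Permutations from Surface Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
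Let $\Gamma$ be the fundamental group of a closed orientable hyperbolic surface, and choose $\phi\in\Hom(\Gamma,S_{n})$ uniformly at random. Maoz proved that the joint moments of the numbers of fixed points of the permutations $\phi(\gamma^{a})$ factor over distinct primitive classes $\gamma$, up to an error of $O(1/n)$. His proof rests on the theory of subcovers due to Magee, Puder and Zimhoni.

We give a short proof that uses no result of that theory. We cut the surface along closed geodesics and expand in characters on each face. The Cauchy--Schwarz inequality at the crossings and the Gauss--Bonnet formula show that a face of area $A$ carrying a representation of dimension $d$ contributes a factor of at most $d^{-A/2\pi}$. The same argument identifies the limits of the moments, so it also reproves the Magee--Puder formula for the expected number of fixed points and the Poisson limit for short cycles.
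\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a closed oriented hyperbolic surface of genus $g\geq2$ and write $\Gamma=\pi_{1}(X,o)$. A uniformly random element $\phi$ of the finite set $\Hom(\Gamma,S_{n})$ describes a random $n$-sheeted cover of $X$. We write $\E_{n}$ for the expectation over $\phi$. For $\gamma\in\Gamma$, let $F_{n}(\gamma)=\#\Fix(\phi(\gamma))$ be the number of fixed points of $\phi(\gamma)$, and let $C_{n,d}(\gamma)$ be its number of $d$-cycles.

These variables do not change when $\gamma$ is conjugated or inverted, and powers of one element are tied together by the identity
\begin{equation}\label{eq:cycles}
F_{n}(\gamma^{a})=\sum_{d\mid a}d\,C_{n,d}(\gamma).
\end{equation}
Call $\gamma\neq1$ \emph{primitive} if it is not a proper power. Let $\Prim$ be the set of primitive elements up to conjugation and inversion. Thus $\gamma,\delta\in\Prim$ are \emph{distinct} when $\gamma$ is conjugate to neither $\delta$ nor $\delta^{-1}$.

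\begin{question}\label{q}
For distinct $\gamma_{1},\dots,\gamma_{t}\in\Prim$ and large $n$, do the short cycles of $\phi(\gamma_{1}),\dots,\phi(\gamma_{t})$ behave like those of $t$ independent uniform permutations?
\end{question}

\subsection{Recent Progress}
The answer is yes, and it was reached in three stages. Magee and Puder found the first moment.

\begin{thm}[Theorem 1.2 in \cite{MP1}]\label{thm:MP}
If $\gamma$ is primitive and $a\geq1$, then $\E_{n}[F_{n}(\gamma^{a})]$ equals the number of positive divisors of $a$, up to an error of $O(1/n)$.
\end{thm}

Puder and Zimhoni then found the limit law for one element and treated pairs. Throughout, $Z_{\lambda}$ is a Poisson variable of mean $\lambda$.

\begin{thm}[Theorems 1.14 and 1.15 in \cite{PZ}]\label{thm:PZ}
Let $\gamma,\delta\in\Prim$ be distinct. The variables $C_{n,1}(\gamma),\dots,C_{n,r}(\gamma)$ converge jointly in distribution to independent variables $Z_{1},\dots,Z_{1/r}$. For $a,b\geq1$, the variables $F_{n}(\gamma^{a})$ and $F_{n}(\delta^{b})$ are asymptotically independent.
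\end{thm}

The general case, Theorem \ref{thm:main} below, is due to Maoz \cite{Maoz}. His proof takes from \cite{MP2,MP1,PZ} the asymptotic expansion for the expected number of embeddings of a subcover, its leading term for strongly boundary reduced subcovers, and the resolutions produced by the growing process. He then analyzes that process to show that leading coefficients are multiplicative.

Parts of this theory have since been simplified. Magee, Puder and van Handel \cite{MPvH} gave a simpler, effective derivation of the asymptotic expansion of $\E_{n}[F_{n}(\gamma)]$. Building on it, Cassidy \cite{Cas} reproved that $\E_{n}[F_{n}(\gamma)]$ is bounded for $\gamma\neq1$, and recovered Theorem \ref{thm:MP} for conjugacy classes with a unique shortest cyclic word. Both arguments concern the first moment. An extension of Theorem \ref{thm:MP} to Fuchsian groups, by Klukowski, is announced in \cite{Cas}; we have not seen it.

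\subsection{Main Results}
Our purpose is to prove the following theorem without using any of the results above.

\begin{thm}[Theorem 1.8 in \cite{Maoz}]\label{thm:main}
Fix distinct $\gamma_{1},\dots,\gamma_{t}\in\Prim$ and positive integers $r_{i}$ and $a_{i,j}$, for $1\leq i\leq t$ and $1\leq j\leq r_{i}$. Then, as $n\to\infty$,
\[
\E_{n}\left[\prod_{i=1}^{t}\prod_{j=1}^{r_{i}}F_{n}(\gamma_{i}^{a_{i,j}})\right]
=\prod_{i=1}^{t}\E_{n}\left[\prod_{j=1}^{r_{i}}F_{n}(\gamma_{i}^{a_{i,j}})\right]+O(1/n).
\]
The implied constant depends on the $\gamma_{i}$ and the $a_{i,j}$.
\end{thm}

We do this by evaluating both sides. View a polynomial $q\in\mathbb{Q}[y_{1},y_{2},\dots]$ as a function on every symmetric group by setting
\[
q(\sigma)=q\bigl(\#\Fix(\sigma),\#\Fix(\sigma^{2}),\dots\bigr).
\]
The average of $q$ over $S_{n}$ is the same for all large $n$ (see Subsection \ref{ss:Sn}). We call this value $\langle q\rangle$.

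\begin{thm}\label{thm:poly}
For distinct $\gamma_{1},\dots,\gamma_{t}\in\Prim$ and $q_{1},\dots,q_{t}\in\mathbb{Q}[y_{1},y_{2},\dots]$,
\[
\E_{n}\left[\prod_{i=1}^{t}q_{i}(\phi(\gamma_{i}))\right]=\prod_{i=1}^{t}\langle q_{i}\rangle+O(1/n).
\]
The implied constant depends on the $\gamma_{i}$ and the $q_{i}$.
\end{thm}

The next corollary contains Theorems \ref{thm:MP} and \ref{thm:PZ}, as well as the remaining main results of \cite{Maoz}.

\begin{cor}\label{cor:poisson}
Keep the notation of Theorem \ref{thm:main}, and let $Z^{(i)}_{1/d}$, for $1\leq i\leq t$ and $d\geq1$, be independent. Put $X^{(i)}=\prod_{j=1}^{r_{i}}\sum_{d\mid a_{i,j}}dZ^{(i)}_{1/d}$. Then:
\begin{enumerate}
\item Both sides in Theorem \ref{thm:main} equal $\prod_{i}\E[X^{(i)}]+O(1/n)$.
\item For every $r$, the vector $(C_{n,d}(\gamma_{i}))_{i\leq t,\,d\leq r}$ converges in distribution to $(Z^{(i)}_{1/d})_{i\leq t,\,d\leq r}$.
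\item The vector $\bigl(\prod_{j}F_{n}(\gamma_{i}^{a_{i,j}})\bigr)_{i\leq t}$ converges in distribution to $(X^{(i)})_{i\leq t}$.
\end{enumerate}
\end{cor}

For example, $\E[Z_{1}^{3}]=5$, $\E[(Z_{1}+2Z_{1/2})^{2}]=7$, and $6$ has four divisors. So for distinct $\gamma,\delta,\eta\in\Prim$,
\[
\E_{n}\left[F_{n}(\gamma)^{3}F_{n}(\delta^{2})^{2}F_{n}(\eta^{6})\right]=140+O(1/n).
\]

\subsection{General Motivation and Gauge Theory}
The proofs in \cite{MP1,PZ,Maoz,Cas} fix one cell structure on $X$, with a single $4g$-gon, and represent $\gamma$ by a shortest word. Much of their work goes into the ways in which this word can overlap with the relator. We let the geodesics of the $\gamma_{i}$ define the cell structure instead. Every edge is then used exactly once, and negative curvature enters through the area of a hyperbolic polygon.

Several ingredients are borrowed. The expansion over representations attached to faces, and its factorization over crossings, come from two-dimensional gauge theory; see Migdal \cite{Mig} and Witten \cite[Section 2.5]{Wit}. L\'evy \cite{Lev} recently made this expansion explicit for unitary groups. The closest earlier argument we know is that of Dahlqvist \cite{Dah}, also for unitary groups. He uses L\'evy's formula to discard large representations, and treats the remaining ones with sums over surfaces and Dehn's algorithm. Splitting a character sum into a small tail and finitely many rational functions of $n$ follows \cite{MP1,MPvH}, and the use of stable characters to study word measures follows Hanany and Puder \cite{HP}. At a double point, our inequality \eqref{eq:cut} is the familiar bound on a $6j$-symbol that comes from unitarity.

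The step we believe to be new is to average these bounds with the angles between the geodesics as weights. The result is Lemma \ref{lem:area}, which holds for every finite group and controls large and small representations alike.

\subsection{Overview of the Paper}
Section \ref{s:bk} sets up the cell structure and the character expansion. It also states the two facts about $S_{n}$ that we quote in proving Theorem \ref{thm:main}: the existence of character polynomials and a bound on a sum over dimensions. Neither involves surface groups. In Section \ref{s:proof} we state Lemma \ref{lem:area} and deduce all of the results from it. Section \ref{s:lemma} proves the lemma.

\section{Background}\label{s:bk}
\subsection{Geodesics on \texorpdfstring{$X$}{X}}
Each nontrivial conjugacy class of $\Gamma$ is represented by a unique oriented closed geodesic. In this way $\Prim$ is identified with the set of unoriented closed geodesics that are not iterates of shorter ones. Write $c_{i}$ for the oriented geodesic of $\gamma_{i}$.

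\begin{lem}\label{lem:cells}
Every finite list of distinct elements of $\Prim$ extends to a list $\gamma_{1},\dots,\gamma_{t}$ of distinct elements for which $c_{1}\cup\dots\cup c_{t}$ is the $1$-skeleton of a CW-structure on $X$ with the following properties.
\begin{enumerate}
\item Every edge lies on exactly one $c_{i}$, which runs through it exactly once.
\item At every vertex, $m\geq2$ geodesic arcs cross with distinct tangent lines. The number $m$ may depend on the vertex.
\item Every face is a convex hyperbolic polygon, possibly with identifications along its boundary.
\end{enumerate}
\end{lem}

\begin{proof}
There are two simple closed geodesics that cut $X$ into discs \cite[Proposition 3.5]{FM}. Add each of them to the list unless it is already there. Each disc lifts to a polygon in the hyperbolic plane. This polygon is a component of the complement of a union of complete geodesics, so it is convex. The other $c_{i}$ cut it along finitely many chords into smaller convex polygons. Taking the intersection and self-intersection points as vertices, we get a CW-structure satisfying (3).

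A geodesic is determined by any one of its tangent vectors. Since the $\gamma_{i}$ are distinct, two different $c_{i}$ are nowhere tangent. Since $\gamma_{i}$ is primitive, $c_{i}$ does not repeat a tangent vector within one period. Nor can $c_{i}'(s_{1})=-c_{i}'(s_{2})$, for then $c_{i}(s_{1}+s)=c_{i}(s_{2}-s)$ for all $s$, and the velocity would vanish at $(s_{1}+s_{2})/2$. This gives (1) and (2).
\end{proof}

Fix such a structure, with vertex set $\cV$, edge set $\cE$ and face set $\cF$. An edge $e$ lies on a geodesic $c_{i(e)}$ and inherits its direction. Let $L(e)$ and $R(e)$ be the faces on its left and right, which may coincide. The boundary $\partial f$ of a face is read with $f$ on the left. So $e$ occurs exactly twice in the boundaries of faces: forwards in $\partial L(e)$ and backwards in $\partial R(e)$. If $f$ has interior angles $\theta_{1},\dots,\theta_{k}$, the Gauss--Bonnet formula reads
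\begin{equation}\label{eq:GB}
\sum_{j=1}^{k}(\pi-\theta_{j})=2\pi+\Area(f).
\end{equation}

\subsection{Colorings of Faces}
Let $G$ be a finite group. All representations of $G$ are by complex unitary matrices, and we fix one irreducible representation in each isomorphism class. Put $\zeta^{G}(s)=\sum_{\rho}(\dim\rho)^{-s}$, summing over these. The classical formula of Frobenius and Hurwitz \cite[Proposition 3.2]{LS} is
\begin{equation}\label{eq:hurwitz}
\#\Hom(\Gamma,G)=|G|^{2g-1}\zeta^{G}(2g-2).
\end{equation}
For $x\in G^{\cE}$ and an edge path $w=e_{1}^{\pm1}\cdots e_{k}^{\pm1}$, set $x(w)=x_{e_{1}}^{\pm1}\cdots x_{e_{k}}^{\pm1}$. We write $\E_{x}$ for the average over all $x\in G^{\cE}$, so that the $x_{e}$ are independent and uniform. Fix representations $\tau_{1},\dots,\tau_{t}$ of $G$, with characters $\psi_{1},\dots,\psi_{t}$.

\begin{defn}[Colorings and weights]
A \emph{coloring} $\rho$ assigns to each face $f$ an irreducible representation $\rho_{f}$ of $G$, with character $\chi_{f}$ and dimension $d_{f}$. Its \emph{weight} is
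\[
W(\rho)=\E_{x}\left[\prod_{f\in\cF}d_{f}\,\chi_{f}(x(\partial f))\prod_{i=1}^{t}\psi_{i}(x(c_{i}))\right].
\]
The \emph{multiplicity} $N_{e}(\rho)$ of an edge $e$ is the dimension of the space of invariant vectors of $\rho_{L(e)}\otimes\tau_{i(e)}\otimes\overline{\rho_{R(e)}}$.
\end{defn}

Irreducible characters have mean square $1$ and $|\psi_{i}|\leq\dim\tau_{i}$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:mult}
N_{e}(\rho)=\frac{1}{|G|}\sum_{h\in G}\chi_{L(e)}(h)\,\psi_{i(e)}(h)\,\overline{\chi_{R(e)}(h)}\leq\dim\tau_{i(e)}.
\end{equation}

\begin{prop}\label{prop:expansion}
For a uniformly random $\phi\in\Hom(\Gamma,G)$,
\[
\E\left[\prod_{i=1}^{t}\psi_{i}(\phi(\gamma_{i}))\right]=\frac{1}{\zeta^{G}(2g-2)}\sum_{\rho}W(\rho),
\]
where the sum is over all colorings.
\end{prop}

\begin{proof}
Only the conjugacy classes of the $\gamma_{i}$ matter, so we may take $o$ to be a vertex. Call $x$ \emph{flat} if $x(\partial f)=1$ for every face $f$. A flat $x$ defines a homomorphism $\phi:[w]\mapsto x(w)$, and $x(c_{i})$ is conjugate to $\phi(\gamma_{i})$. Every $\phi$ arises from exactly $|G|^{|\cV|-1}$ flat $x$: the values on a spanning tree are arbitrary, and together with $\phi$ they determine the rest.

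The character of the regular representation, $\sum_{\chi}\chi(1)\chi$, equals $|G|$ at the identity and $0$ elsewhere. Using this once for each face,
\[
\sum_{\rho}W(\rho)=|G|^{|\cF|-|\cE|}\sum_{x\text{ flat}}\prod_{i}\psi_{i}(x(c_{i}))
=|G|^{|\cF|-|\cE|+|\cV|-1}\sum_{\phi}\prod_{i}\psi_{i}(\phi(\gamma_{i})).
\]
The last exponent is $1-2g$, and \eqref{eq:hurwitz} finishes the proof.
\end{proof}

\subsection{Characters of \texorpdfstring{$S_{n}$}{Sn} and Related Tools}\label{ss:Sn}
The irreducible representations of $S_{n}$ are indexed by the partitions $\lambda$ of $n$. Passing to the conjugate partition $\lambda'$ multiplies the character by $\sgn$. For a partition $\mu$, possibly empty, and $n\geq|\mu|+\mu_{1}$, write $\mu[n]=(n-|\mu|,\mu_{1},\mu_{2},\dots)$. The first fact we quote goes back to Frobenius; see \cite[Section I.7, Example 14]{Mac} and \cite[Appendix B]{HP}.

\begin{thm}[Character polynomials]\label{thm:charpoly}
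The space $\mathbb{Q}[y_{1},y_{2},\dots]$ has a basis $(p_{\mu})$, indexed by all partitions and with $p_{\emptyset}=1$, such that $\sigma\mapsto p_{\mu}(\sigma)$ is the character of $\mu[n]$ for all large $n$. The dimension $p_{\mu}(n,n,\dots)$ of $\mu[n]$ is a polynomial in $n$ of degree $|\mu|$.
\end{thm}

Expand a fixed polynomial $q$ in this basis. By orthogonality of characters, for all large $n$,
\begin{equation}\label{eq:means}
\frac{1}{n!}\sum_{\sigma\in S_{n}}q(\sigma)=\langle q\rangle,\qquad
\frac{1}{n!}\sum_{\sigma\in S_{n}}\sgn(\sigma)q(\sigma)=0,
\end{equation}
where $\langle q\rangle$ is the coefficient of $p_{\emptyset}$. In particular $\langle p_{\mu}\rangle=0$ for $\mu\neq\emptyset$.

The second fact is due to Liebeck and Shalev \cite[Proposition 2.5]{LS}; see also \cite[Proposition 4.2]{Gam}.

\begin{thm}\label{thm:tail}
For a fixed real $s>0$ and a fixed integer $b\geq1$,
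\[
\sum_{\substack{\lambda\vdash n\\ \lambda_{1},\,\lambda'_{1}\leq n-b}}(\dim\lambda)^{-s}=O(n^{-sb}).
\]
In particular, taking $b=1$, we have $\zeta^{S_{n}}(s)=O(1)$.
\end{thm}

We also need an observation about independent permutations, which comes from \cite{Nic,LP}. We include its proof.

\begin{lem}\label{lem:rational}
Let $G=S_{n}$. For fixed edge paths $w_{1},\dots,w_{k}$ and polynomials $q_{1},\dots,q_{k}$, the average $\E_{x}\bigl[\prod_{j}q_{j}(x(w_{j}))\bigr]$ agrees with a rational function of $n$ for all large $n$.
\end{lem}

\begin{proof}
After expanding into monomials, it is enough to treat $\prod_{j}\#\Fix(x(w_{j}))$ for arbitrary words $w_{j}$. Draw each word as a cycle of arrows labeled by its letters, reversing the arrows of inverse letters. The product counts the maps $\kappa$ from the nodes of these cycles to $\{1,\dots,n\}$ such that $x_{e}$ sends $\kappa(z)$ to $\kappa(z')$ for every arrow $z\to z'$ labeled $e$.

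Group the maps $\kappa$ by their partition into level sets. A partition with $l$ blocks comes from $(n)_{l}=n(n-1)\cdots(n-l+1)$ maps. For such a map, either no permutations satisfy the conditions, or the conditions prescribe each $x_{e}$ injectively at $l_{e}$ points and hold with probability $\prod_{e}1/(n)_{l_{e}}$. Which case occurs, and the numbers $l_{e}$, depend only on the partition. The average is therefore a fixed finite sum of terms $(n)_{l}/\prod_{e}(n)_{l_{e}}$.
\end{proof}

\section{The Proof of Theorem \ref{thm:main} and its Corollaries}\label{s:proof}
\subsection{Proof of Theorem \ref{thm:poly}}
The proof rests on one estimate, which we establish in Section \ref{s:lemma}.

\begin{lem}\label{lem:area}
For every finite group $G$, all representations $\tau_{1},\dots,\tau_{t}$ and every coloring $\rho$,
\[
|W(\rho)|\leq\prod_{e\in\cE}N_{e}(\rho)\prod_{f\in\cF}d_{f}^{-\Area(f)/2\pi}.
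\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Extend the list of the $\gamma_{i}$ as in Lemma \ref{lem:cells}, and take $q_{i}=1$ for the new elements. By multilinearity and Theorem \ref{thm:charpoly}, we may assume that $q_{i}=p_{\mu_{i}}$ for partitions $\mu_{i}$. If all the $\mu_{i}$ are empty, there is nothing to prove. So suppose that some $\mu_{i}$ is nonempty, in which case $\prod_{i}\langle q_{i}\rangle=0$.

Let $n$ be large, $G=S_{n}$ and $\tau_{i}=\mu_{i}[n]$. Since $\zeta^{G}(2g-2)\geq1$, Proposition \ref{prop:expansion} reduces the theorem to
\begin{equation}\label{eq:goal}
\sum_{\rho}W(\rho)=O(1/n).
\end{equation}
Set
\[
s=\min_{f\in\cF}\frac{\Area(f)}{2\pi}>0,\qquad K=\sum_{e\in\cE}|\mu_{i(e)}|,
\]
and fix an integer $b$ with $sb\geq K+1$. None of these numbers depends on $n$. Call a coloring \emph{large} if some face carries a partition $\lambda$ with $\lambda_{1},\lambda_{1}'\leq n-b$, and \emph{small} otherwise.

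\medskip
\noindent\textbf{Large colorings.}
By \eqref{eq:mult} we have $\prod_{e}N_{e}(\rho)=O(n^{K})$, uniformly in $\rho$. Lemma \ref{lem:area} and Theorem \ref{thm:tail} give
\[
\sum_{\rho\text{ large}}|W(\rho)|\leq O(n^{K})\cdot|\cF|\cdot O(n^{-sb})\cdot\zeta^{S_{n}}(s)^{|\cF|-1}=O(1/n).
\]

\noindent\textbf{Small colorings.}
In a small coloring every face has
\[
\chi_{f}=\sgn^{\varepsilon_{f}}\cdot\,p_{\nu_{f}},\qquad\varepsilon_{f}\in\{0,1\},\quad|\nu_{f}|<b.
\]
The data $(\varepsilon_{f},\nu_{f})_{f\in\cF}$ range over a finite set that does not depend on $n$. So it suffices to fix them and prove that $W(\rho)=O(1/n)$. By \eqref{eq:mult} and \eqref{eq:means}, for large $n$,
\[
N_{e}(\rho)=
\begin{cases}
\langle p_{\nu_{L(e)}}\,p_{\mu_{i(e)}}\,p_{\nu_{R(e)}}\rangle&\text{if }\varepsilon_{L(e)}=\varepsilon_{R(e)},\\
0&\text{otherwise.}
\end{cases}
\]
In particular the multiplicities do not depend on $n$. If one of them is zero, then $W(\rho)=0$ by Lemma \ref{lem:area}. Assume that none is zero. This has two consequences.

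First, $W(\rho)\to0$. Indeed, pick an edge $e$ with $\mu_{i(e)}\neq\emptyset$. As $\langle p_{\mu_{i(e)}}\rangle=0$ and $N_{e}(\rho)\neq0$, at least one of $\nu_{L(e)},\nu_{R(e)}$ is nonempty. The corresponding face has $d_{f}\to\infty$, and Lemma \ref{lem:area} gives $W(\rho)=O(d_{f}^{-s})$.

Second, $\varepsilon_{L(e)}=\varepsilon_{R(e)}$ for every edge, so the signs in the definition of $W(\rho)$ cancel:
\[
\prod_{f\in\cF}\sgn(x(\partial f))^{\varepsilon_{f}}=\prod_{e\in\cE}\sgn(x_{e})^{\varepsilon_{L(e)}-\varepsilon_{R(e)}}=1.
\]
Each $d_{f}$ is a polynomial in $n$, so Lemma \ref{lem:rational} shows that $W(\rho)$ is a rational function of $n$ for large $n$.

A rational function that tends to zero is $O(1/n)$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of The Main Theorem \ref{thm:main}}
\begin{proof}
Put $q_{i}=\prod_{j}y_{a_{i,j}}$, so that $q_{i}(\phi(\gamma_{i}))=\prod_{j}F_{n}(\gamma_{i}^{a_{i,j}})$. By Theorem \ref{thm:poly}, the left side is $\prod_{i}\langle q_{i}\rangle+O(1/n)$. By the same theorem applied to $\gamma_{i}$ alone, the $i$-th factor on the right side is $\langle q_{i}\rangle+O(1/n)$. The two sides therefore differ by $O(1/n)$.
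\end{proof}

\subsection{Proof of Corollary \ref{cor:poisson}}
\begin{proof}
Let $C_{d}$ be the number of $d$-cycles of a uniform element of $S_{n}$. Fix $k_{1},\dots,k_{r}\geq0$ and suppose that $l=\sum_{d}dk_{d}\leq n$. There are $(n)_{l}\prod_{d}d^{-k_{d}}$ ways to choose an ordered list of $k_{d}$ cycles of length $d$ for each $d$, all of them disjoint. Each choice occurs in the permutation with probability $1/(n)_{l}$. Hence
\[
\E\left[\prod_{d=1}^{r}(C_{d})_{k_{d}}\right]=\prod_{d=1}^{r}d^{-k_{d}}.
\]
These are the joint factorial moments of independent variables $Z_{1/d}$. So $\langle q\rangle$ is the expectation of $q$ evaluated at $y_{a}=\sum_{d\mid a}dZ_{1/d}$, and (1) follows.

Solving \eqref{eq:cycles} recursively expresses $C_{n,d}(\gamma_{i})$ as a linear combination of the $F_{n}(\gamma_{i}^{a})$. By Theorem \ref{thm:poly}, all joint moments of the $C_{n,d}(\gamma_{i})$ thus converge to those of the $Z^{(i)}_{1/d}$. A vector of independent Poisson variables has an everywhere finite moment generating function, so the method of moments \cite[Section 30]{Bil} gives (2). By \eqref{eq:cycles}, the vector in (3) is a polynomial function of the vector in (2) with $r=\max a_{i,j}$, which gives (3).
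\end{proof}

\section{Proving Lemma \ref{lem:area}}\label{s:lemma}
\subsection{Outline of the proof}
There are three steps.
\begin{enumerate}
\item Average over each $x_{e}$. This writes $W(\rho)/\prod_{f}d_{f}$ as a sum of $\prod_{e}N_{e}(\rho)$ terms, each a product of one number per vertex.
\item Bound the number at a vertex by Cauchy--Schwarz. There is one bound for each pair of opposite corners, and we take their geometric mean, weighted by the angles.
\item Collect the powers of $d_{f}$ from the corners of each face, and apply \eqref{eq:GB}.
\end{enumerate}

\subsection{Additional Background}
We need two facts from linear algebra. For a matrix $A$, write $\|A\|^{2}=\tr(AA^{*})$.

\begin{defn}[Balanced families]
A finite family $(A(u))_{u}$ of complex $d\times d'$ matrices is \emph{balanced} if
\[
\sum_{u}A(u)A(u)^{*}=\frac{1}{d}I_{d}\qquad\text{and}\qquad\sum_{u}A(u)^{*}A(u)=\frac{1}{d'}I_{d'}.
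\]
\end{defn}
The complex conjugate and the transpose of a balanced family are balanced.

\begin{lem}\label{lem:schur}
Let $\rho_{1},\tau,\rho_{2}$ be representations of $G$, with $\rho_{1}$ and $\rho_{2}$ irreducible. If $T=(T_{\alpha u\beta})$ is an invariant unit vector of $\rho_{1}\otimes\tau\otimes\rho_{2}$, then the matrices $T(u)=(T_{\alpha u\beta})_{\alpha,\beta}$ form a balanced family.
\end{lem}

\begin{proof}
Arrange $T$ as a matrix $M$ with rows indexed by $\alpha$ and columns by $(u,\beta)$. Invariance says that for each $h\in G$ we have $\rho_{1}(h)M=MU$ with $U=\overline{\tau(h)\otimes\rho_{2}(h)}$, a unitary matrix. So $MM^{*}=\sum_{u}T(u)T(u)^{*}$ commutes with $\rho_{1}$, and is scalar by Schur's lemma. Its trace is $1$, which gives the first identity. Exchanging the roles of $\alpha$ and $\beta$ gives the complex conjugate of the second.
\end{proof}

\begin{lem}\label{lem:vertex}
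For $k\in\mathbb{Z}/2m\mathbb{Z}$, let $A_{k}$ be a balanced family of $d_{k-1}\times d_{k}$ matrices, where $A_{k}$ and $A_{k+m}$ have the same index set. Put
\begin{equation}\label{eq:omega}
\omega=\sum_{u_{1},\dots,u_{m}}\tr\bigl(A_{1}(u_{1})\cdots A_{m}(u_{m})\,A_{m+1}(u_{1})\cdots A_{2m}(u_{m})\bigr).
\end{equation}
If $\theta_{k}=\theta_{k+m}>0$ and $\theta_{1}+\dots+\theta_{m}=\pi$, then
\[
|\omega|\leq\prod_{k=1}^{2m}d_{k}^{-(\pi-\theta_{k})/2\pi}.
\]
\end{lem}

\begin{proof}
Write $u=(u_{1},\dots,u_{m})$ and
\[
B(u)=A_{1}(u_{1})\cdots A_{m}(u_{m}),\qquad B'(u)=A_{m+1}(u_{1})\cdots A_{2m}(u_{m}).
\]
Sum $B(u)B(u)^{*}$ over $u_{m}$, then over $u_{m-1}$, and so on. The result is the matrix $I_{d_{0}}/(d_{0}\cdots d_{m-1})$. Taking the trace, and doing the same for $B'$, we get
\[
\sum_{u}\|B(u)\|^{2}=\frac{1}{d_{1}\cdots d_{m-1}},\qquad
\sum_{u}\|B'(u)\|^{2}=\frac{1}{d_{m+1}\cdots d_{2m-1}}.
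\]
Apply Cauchy--Schwarz to $\omega=\sum_{u}\tr(B(u)B'(u))$. This is the case $k=0$ of
\begin{equation}\label{eq:cut}
|\omega|^{2}\leq\frac{d_{k}\,d_{k+m}}{d_{1}d_{2}\cdots d_{2m}}.
\end{equation}
The sum \eqref{eq:omega} is unchanged by a cyclic shift of the $A_{k}$, so \eqref{eq:cut} holds for every $k$. Raise it to the power $\theta_{k}/2\pi$ and multiply over $k=1,\dots,m$.
\end{proof}

\subsection{The Proof}
\begin{proof}[Proof of Lemma \ref{lem:area}]
\textbf{Step 1.} Write every character in the definition of $W(\rho)$ as the trace of a product of matrices, and expand in matrix entries. The trace $\chi_{f}(x(\partial f))$ has one summation index for each corner of $f$. The trace $\psi_{i}(x(c_{i}))$ has one for each passage of $c_{i}$ through a vertex. Thus every index belongs to a single vertex.

Fix an edge $e$. At its initial end, let $\alpha$ be the index of the corner on its left, $u$ the index of the passage containing this end, and $\beta$ the index of the corner on its right. Define $\alpha',u',\beta'$ in the same way at its terminal end. By Lemma \ref{lem:cells}(1), the variable $x_{e}$ occurs in exactly three entries. Since $\rho_{R(e)}(x_{e}^{-1})_{\beta'\beta}$ is the conjugate of $\rho_{R(e)}(x_{e})_{\beta\beta'}$, their product is
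\[
\rho_{L(e)}(x_{e})_{\alpha\alpha'}\;\tau_{i(e)}(x_{e})_{uu'}\;\overline{\rho_{R(e)}(x_{e})_{\beta\beta'}}.
\]
This is a matrix entry of $\rho_{L(e)}\otimes\tau_{i(e)}\otimes\overline{\rho_{R(e)}}$. The average of a unitary representation over $G$ is the orthogonal projection onto its invariant vectors. Let $\mathcal{B}_{e}$ be an orthonormal basis of those vectors, so that $|\mathcal{B}_{e}|=N_{e}(\rho)$. The average of the product over $x_{e}$ is then
\[
\sum_{T\in\mathcal{B}_{e}}T_{\alpha u\beta}\,\overline{T_{\alpha'u'\beta'}}.
\]

The $x_{e}$ are independent, so we may do this for all edges at once. For a choice $\mathbf{T}=(T_{e})\in\prod_{e}\mathcal{B}_{e}$, place $T_{e}$ at the initial end of $e$ and $\overline{T_{e}}$ at its terminal end. Each of these factors involves the indices of only one vertex, so the sum over all indices splits as a product over vertices:
\begin{equation}\label{eq:factor}
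W(\rho)=\left(\prod_{f\in\cF}d_{f}\right)\sum_{\mathbf{T}}\prod_{v\in\cV}\omega_{v}(\mathbf{T}).
\end{equation}
Here $\omega_{v}(\mathbf{T})$ is the product of the factors placed at $v$, summed over the indices of $v$.

\medskip
\noindent\textbf{Step 2.} Fix $\mathbf{T}$ and a vertex $v$ at which $m$ arcs cross. Number the $2m$ edge ends at $v$ in cyclic order. Let $\theta_{k}$ be the angle of the corner between ends $k$ and $k+1$, and let $d_{k}=d_{f}$ for the face $f$ containing this corner. By Lemma \ref{lem:cells}(2), ends $k$ and $k+m$ point in opposite directions and make up one passage. Hence they share a passage index, and
\[
\theta_{k}=\theta_{k+m},\qquad\theta_{1}+\dots+\theta_{m}=\pi.
\]
Regard the factor at end $k$ as a family of matrices $A_{k}(u)$. Here $u$ is the passage index, the row index is that of corner $k-1$, and the column index is that of corner $k$. Up to conjugation and transposition this is one of the families $T_{e}(u)$, so it is balanced by Lemma \ref{lem:schur}. Summing over the corner indices multiplies these matrices in cyclic order and takes the trace. So $\omega_{v}(\mathbf{T})$ is exactly the sum \eqref{eq:omega}, and Lemma \ref{lem:vertex} gives
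\[
|\omega_{v}(\mathbf{T})|\leq\prod_{k=1}^{2m}d_{k}^{-(\pi-\theta_{k})/2\pi}.
\]

\noindent\textbf{Step 3.} Multiply these bounds over all vertices. Each corner of each face occurs once, so by \eqref{eq:GB},
\[
\prod_{v\in\cV}|\omega_{v}(\mathbf{T})|\leq\prod_{f\in\cF}d_{f}^{-1-\Area(f)/2\pi}.
\]
There are $\prod_{e}N_{e}(\rho)$ choices of $\mathbf{T}$. Substituting into \eqref{eq:factor} proves the lemma.
\end{proof}

\begin{remark}
Lemma \ref{lem:area} is an equality when all the $\tau_{i}$ are trivial. In that case the bound vanishes unless all faces carry the same representation, of dimension $d$ say. It then equals $d^{-\Area(X)/2\pi}=d^{2-2g}$. These bounds add up to $\zeta^{G}(2g-2)$, which is $\sum_{\rho}W(\rho)$ by Proposition \ref{prop:expansion}.
\end{remark}

\end{document}
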